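\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{thmintro}{Theorem}

\newcommand{\B}[1]{\overline{#1}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\OO}{\mathbb{O}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\ggo}{\mathfrak{g}}
\newcommand{\sg}{\mathfrak{s}}
\newcommand{\Orb}{\mathcal{O}}
\newcommand{\tr}{\operatorname{tr}}

\title{Almost K\"ahler structures on symmetric spaces of rank one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that an almost K\"ahler structure on an open subset of a rank one symmetric space is K\"ahler. This was known in compact type and for real hyperbolic spaces. We settle the complex, quaternionic and octonionic hyperbolic spaces in all dimensions, with no completeness or volume assumption. It follows that an even-dimensional irreducible symmetric space of non-compact type which is Hermitian, quaternion-K\"ahler or split carries a strictly almost K\"ahler structure exactly when its rank is at least two.
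\end{abstract}

\maketitle

\section{Introduction}

An \emph{almost K\"ahler structure} on a Riemannian manifold $(M^{2n},g)$ is an orthogonal almost complex structure $J$ whose fundamental form $\omega=g(J\cdot,\cdot)$ is closed. It is \emph{strictly} almost K\"ahler if it is not parallel for the Levi--Civita connection $\nabla$. In this setting the line of canonical connections introduced by Gauduchon \cite{Gau} collapses to the single connection
\begin{equation}\label{eqn_D}
D:=\tfrac12\left(\nabla-J\nabla J\right),
\end{equation}
whose torsion is a multiple of the Nijenhuis tensor.

The holonomy group decides whether a given metric is K\"ahler. No such criterion is available for almost K\"ahler structures, even locally: see the survey \cite{AD}. The best known instance of the problem is Goldberg's conjecture \cite{Gol} that compact Einstein manifolds carry no strictly almost K\"ahler structure, proved by Sekigawa \cite{Sek} for non-negative scalar curvature. Symmetric spaces are the basic test case for the local problem. Those of compact type carry no strictly almost K\"ahler structure \cite{HL}, whereas Apostolov, Dr\u{a}ghici and Moroianu \cite{ADM} found such structures on non-compact Hermitian symmetric spaces of higher rank. Our main result solves the problem in rank one:

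\begin{thmintro}\label{thm_main}
Every almost K\"ahler structure on an open subset of a symmetric space of rank one is K\"ahler.
\end{thmintro}

Thus, on a connected open subset of $\C H^n$ the only almost K\"ahler structures are the standard one and its negative, and there are none on open subsets of $\HH H^m$ or $\OO H^2$. In particular, these Einstein metrics satisfy the conclusion of Goldberg's conjecture for purely local reasons.

For real hyperbolic spaces, Theorem \ref{thm_main} is due to Olszak \cite{Ols} in dimensions at least $8$. The lower dimensions were dealt with in the work of Blair \cite{Bla}, Oguro and Sekigawa \cite{OS}, and Armstrong \cite{Arm}. Armstrong also excluded strictly almost K\"ahler structures on $\C H^2$ which commute with the standard complex structure (see \cite[\S1]{ADM}). We know of no earlier solution of the local problem for $\C H^n$ with $n\geq3$, for $\HH H^m$ with $m\geq 2$, or for $\OO H^2$.

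Regarding higher rank, call a symmetric space $G/K$ \emph{split} if the Lie algebra of $G$ is a split real form.

\begin{thmintro}\label{thm_B}
Let $M$ be an even-dimensional irreducible symmetric space of non-compact type.
\begin{enumerate}
\item If $M$ is Hermitian, quaternion-K\"ahler or split, then some open subset of $M$ carries a strictly almost K\"ahler structure if and only if $\operatorname{rank}M\geq2$. In that case there is one defined on all of $M$.
\item If $M=\mathsf{SO}_0(p,q)/\mathsf{SO}(p)\times \mathsf{SO}(q)$ with $p$ odd and $q>4p+2$, then no open subset of $M$ carries an almost K\"ahler structure.
\end{enumerate}
\end{thmintro}

The existence half of (1) is an adaptation of the solvable group constructions of \cite{ADM} in the Hermitian case and of Alekseevsky in the quaternionic case (see \cite[14.100]{Bes}). The converse is Theorem \ref{thm_main}. Part (2) shows that in general the rank alone does not decide the question. We do not obtain a full classification in higher rank.

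Let us outline the proof of Theorem \ref{thm_main}. We use the strategy by which Lafuente and Stanfield \cite{LS} treated flat Gauduchon connections on Hermitian manifolds. There, a curvature hypothesis turns the covariant derivative of the torsion into an algebraic expression, and commuting derivatives then yields more polynomial identities than a non-zero torsion can satisfy. In our case $D$ is not flat and $J$ is not integrable. Nevertheless, Gray's identities \cite{Gra} and the condition $\nabla R=0$ determine the $(0,1)$-derivatives of the torsion, and a part of its $(1,0)$-derivatives (Lemmas \ref{lem_gray} and \ref{lem_deriv}).

This gives three successive obstructions. The first extends Olszak's dimension count: the orbit of $T^{1,0}M$ under the complexified holonomy group has dimension at most $n$. The second compares two formulas for the first derivatives of the torsion, and rules out the exceptional orbits in $\C H^3$ and $\HH H^m$. The third comes from commuting second derivatives, and disposes of all remaining cases.

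\section{Preliminaries}

Let $(M^{2n},g,J)$ be almost K\"ahler. We extend tensors complex-linearly and put $L:=T^{1,0}M$, a maximal isotropic subbundle of $TM^\C$. We work in a local unitary frame $\{e_a\}_{a=1}^n$ of $L$ and sum over repeated indices. Indices after a comma indicate derivatives with respect to $D$, taken from left to right. Our curvature convention is
\[
R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]},\qquad R(X,Y,Z,W)=g(R(X,Y)Z,W),
\]
so that $R(X,Y,X,Y)>0$ in negative curvature. The torsion and curvature of $D$ are denoted by $T$ and $R^D$. Endomorphisms act on tensors as derivations: for instance,
\[
(y\cdot A)(X,Y,Z)=-A(yX,Y,Z)-A(X,yY,Z)-A(X,Y,yZ).
\]

Set $\xi:=\nabla-D$. By \eqref{eqn_D}, each $\xi_X$ is skew-symmetric and anticommutes with $J$. We define
\[
A(X,Y,Z):=g(\xi_XY,Z),\qquad X,Y,Z\in L.
\]

\begin{lem}\label{lem_torsion}
For $X,Y,Z\in L$ we have $\xi_{\B X}Y=0$ and $T(X,\B Y)=0$. Moreover, $T(Y,Z)\in \B L$ and
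\[
A(X,Y,Z)=g(X,T(Y,Z)).
\]
In particular, $J$ is K\"ahler if and only if $A=0$.
\end{lem}

\begin{proof}
For arbitrary vectors, $(\nabla_X\omega)(Y,Z)=2g(\xi_XJY,Z)$, which vanishes if $Y$ and $Z$ have opposite types. Now take $X,Y,Z\in L$. The equation $d\omega(\B X,Y,Z)=0$ gives $\xi_{\B X}Y=0$, and $d\omega(X,Y,Z)=0$ says that the cyclic sum of $A$ vanishes. The claims follow from $T(X,Y)=\xi_YX-\xi_XY$.
\end{proof}

The next identities are classical, see \cite{Gra,AD}. We include the argument in order to fix signs.

\begin{lem}\label{lem_gray}
In any local unitary frame:
\begin{enumerate}
\item $R_{ab\bar c\bar d}=A_{eab}\,\B{A_{ecd}}$;
\item $A_{cab,\bar d}=-R_{c\bar dab}$;
\item $A_{dab,c}-A_{cab,d}=R_{cdab}$;
\item $R^D(e_c,\B{e_d})+[\xi_{e_c},\xi_{\B{e_d}}]$ is the part of $R(e_c,\B{e_d})$ which commutes with $J$.
\end{enumerate}
\end{lem}

\begin{proof}
Since $\nabla=D+\xi$,
\[
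R(X,Y)=R^D(X,Y)+[\xi_X,\xi_Y]+(D_X\xi)_Y-(D_Y\xi)_X+\xi_{T(X,Y)}.
\]
The first two terms commute with $J$ and the last three anticommute with it, which gives (4). For (1)--(3), apply this to $e_a$, pair with $e_b$, and use Lemma \ref{lem_torsion} with $(X,Y)$ equal to $(\B{e_c},\B{e_d})$, $(e_c,\B{e_d})$ and $(e_c,e_d)$ respectively.
\end{proof}

As $T$ has no $(1,1)$-part, mixed second derivatives of any tensor satisfy
\begin{equation}\label{eqn_comm}
D^2_{X,\B Y}-D^2_{\B Y,X}=R^D(X,\B Y)\,\cdot\,,\qquad X,Y\in L.
\end{equation}

For the rest of this section, $M$ is an open subset of an irreducible symmetric space of non-compact type. We refer to \cite{Hel} for the standard facts on these spaces. Fix a point, and let $\ggo=\kk\oplus\pp$ be the corresponding Cartan decomposition. Then $\pp$ is the tangent space, $\kk\subset\mathfrak{so}(\pp)$ is the holonomy algebra, and $R(X,Y)=-[X,Y]$. A negative multiple $Q$ of the Killing form of $\ggo$ is an invariant inner product on $\kk$ satisfying
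\begin{equation}\label{eqn_Q}
Q(R(X,Y),x)=g(xX,Y),\qquad x\in\kk.
\end{equation}
Let $K\subset\mathsf{SO}(\pp)$ be the connected group with Lie algebra $\kk$. Its complexification $K^\C$ acts on the projective variety of maximal isotropic subspaces of $\pp^\C$. (This action also underlies the twistor theory of symmetric spaces \cite{BR}.) By \eqref{eqn_Q}, the stabiliser in $\kk^\C$ of such a subspace $L_*$ is the $Q$-annihilator of $R(\Lambda^2L_*)$. Hence
\begin{equation}\label{eqn_orbit}
\dim K^\C\cdot L_*=\dim R(\Lambda^2L_*).
\end{equation}
Dimensions of complex spaces and orbits are always complex. Finally, put
\[
S:=T(\Lambda^2\B L)\subset L.
\]

\begin{cor}\label{cor_dim}
The assignment $T(z)\mapsto R(z)$, $z\in\Lambda^2\B L$, is a well-defined Hermitian isometry from $S$ onto $R(\Lambda^2\B L)$. In particular,
\[
\dim K^\C\cdot L=\dim R(\Lambda^2L)=\dim S\leq n.
\]
\end{cor}

\begin{proof}
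By \eqref{eqn_Q} and Lemma \ref{lem_gray}(1), $Q(R(z),\B{R(z)})=g(T(z),\B{T(z)})$.
\end{proof}

For $v=T(z)\in S$ we may therefore define $y_v\in\operatorname{End}(L)$ by letting $y_vX$ be the $L$-component of $R(z)X$. It depends linearly on $v$. We can now compute the derivatives of the torsion.

\begin{lem}\label{lem_deriv}
For all $u,v\in S$ and $X,Y,Z\in L$:
\begin{enumerate}
\item $(D_XA)(v,Y,Z)=(y_v\cdot A)(X,Y,Z)$;
\item $R(u,v,Y,Z)=(y_v\cdot A)(u,Y,Z)-(y_u\cdot A)(v,Y,Z)$.
\end{enumerate}
\end{lem}

\begin{proof}
By linearity we may take $v=T(\B{e_c},\B{e_d})=\B{A_{ecd}}\,e_e$, so that $g(y_vX,\B Y)=R(\B{e_c},\B{e_d},X,\B Y)$. We apply $D_{e_f}$ to Lemma \ref{lem_gray}(1). Since $\nabla R=0$ we have $D_{e_f}R=-\xi_{e_f}\cdot R$, and $\xi_{e_f}$ vanishes on $\B L$. The left-hand side thus gives
\[
A_{fah}R_{\bar hb\bar c\bar d}+A_{fbh}R_{a\bar h\bar c\bar d}=-A(e_f,e_a,y_ve_b)-A(e_f,y_ve_a,e_b).
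\]
By Lemma \ref{lem_gray}(2), the right-hand side gives
\[
A_{eab,f}\B{A_{ecd}}+A_{eab}R_{f\bar e\bar c\bar d}=(D_{e_f}A)(v,e_a,e_b)+A(y_ve_f,e_a,e_b).
\]
This proves (1). Substituting it into Lemma \ref{lem_gray}(3) gives (2).
\end{proof}

\section{Symmetric spaces of rank one}

This section is devoted to the following statement, which is the non-compact case of Theorem \ref{thm_main}.

\begin{thm}\label{thm_body}
Every almost K\"ahler structure on an open subset of $\R H^{2n}$, $\C H^n$, $\HH H^m$ or $\OO H^2$ is K\"ahler.
\end{thm}

We shall reduce it to the case where
\begin{equation}\label{eqn_G2}
R(X,Y)Z=0\qquad\hbox{for all }X,Y,Z\in L.
\end{equation}
This is Gray's second curvature condition. It says that the only non-zero components of $R$ have two arguments in $L$ and two in $\B L$. Nagy \cite{Nag1,Nag2} showed that almost K\"ahler manifolds with this property have parallel torsion, and studied the Einstein ones. The next lemma is close to his work, but for symmetric metrics there is a short direct proof.

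\begin{lem}\label{lem_G2}
Let $J$ be an almost K\"ahler structure on an open subset of an irreducible symmetric space of non-compact type. If \eqref{eqn_G2} holds everywhere, then $J$ is K\"ahler.
\end{lem}

\begin{proof}
All the $y_v$ vanish, so Lemmas \ref{lem_gray} and \ref{lem_deriv} give
\[
A_{eab,\bar h}=0,\qquad A_{eab,f}=A_{fab,e},\qquad \B{A_{ecd}}\,A_{eab,f}=0.
\]
Differentiating the last identity, we obtain
\[
\B{A_{ecd,h}}\,A_{eab,f}+\B{A_{ecd}}\,A_{eab,f\bar h}=0.
\]
Contract this with $\B{A_{fpq}}$. The first term drops out, because $\B{A_{fpq}}A_{eab,f}=\B{A_{fpq}}A_{fab,e}=0$. Since also $A_{eab,\bar hf}=0$, equation \eqref{eqn_comm} yields
\begin{equation}\label{eqn_RA}
\big(R^D(u,\B X)\cdot A\big)(v,\cdot,\cdot)=0,\qquad u,v\in S,\quad X\in L.
\end{equation}

We now work at one point. By Lemma \ref{lem_gray}(1) and \eqref{eqn_G2}, $\xi_{T(z)}=R(z)$ for $z\in\Lambda^2\B L$. By Lemma \ref{lem_torsion}, $\xi_X=0$ if $X\in L$ is Hermitian-orthogonal to $S$. Hence $\xi$ takes values in $\kk^\C$, and Corollary \ref{cor_dim} gives
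\[
Q(\xi_X,\xi_{\B v})=g(X,\B v),\qquad X\in L,\quad v\in S.
\]
Choose a unitary basis $\{v_j\}$ of $S$. Using Lemma \ref{lem_gray}(4) and \eqref{eqn_G2}, set
\[
U:=\sum_jR^D(v_j,\B{v_j})=\sum_j\Big(R(v_j,\B{v_j})-[\xi_{v_j},\xi_{\B{v_j}}]\Big)\in i\kk.
\]
If $x\in\kk^\C$ commutes with $J$, then \eqref{eqn_Q} and the invariance of $Q$ give
\begin{equation}\label{eqn_U}
Q(U,x)=\sum_jQ\big(\xi_{xv_j}-[x,\xi_{v_j}],\,\xi_{\B{v_j}}\big).
\end{equation}
Equation \eqref{eqn_RA} says that $[U,\xi_v]=\xi_{Uv}$ for $v\in S$. Taking $x=U$ in \eqref{eqn_U} we get $Q(U,U)=0$, and so $U=0$.

Finally, \eqref{eqn_G2} implies $J\cdot R=0$. Thus $J$ extends to a derivation of the semisimple Lie algebra $\ggo$, and therefore $J\in\kk$. For $v\in L$ we have $\xi_{Jv}=i\xi_v$ and $[J,\xi_v]=-2i\xi_v$. Taking $x=J$ in \eqref{eqn_U} gives $0=3i\dim S$. Hence $S=0$ and $A=0$.
\end{proof}

We turn to complex hyperbolic space. Let $I$ be its standard complex structure and $\Omega=g(I\cdot,\cdot)$. After scaling,
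\begin{equation}\label{eqn_CH}
\begin{split}
R(X,Y,Z,W)={}&g(X,Z)g(Y,W)-g(X,W)g(Y,Z)\\
&+\Omega(X,Z)\Omega(Y,W)-\Omega(X,W)\Omega(Y,Z)+2\,\Omega(X,Y)\Omega(Z,W).
\end{split}
\end{equation}
Condition \eqref{eqn_G2} holds wherever $\Omega|_L=0$. The next three lemmas show that this is always the case.

\begin{lem}\label{lem_CHn}
Let $J$ be almost K\"ahler on an open subset of $\C H^n$, and suppose $\Omega|_L\neq0$ at a point. Then $n\in\{2,3\}$. After possibly replacing $I$ by $-I$, there is a unitary basis of $L$ in which the only non-zero components of $\Omega$, up to skew-symmetry and conjugation, are among
\begin{equation}\label{eqn_normal}
\Omega(e_1,e_2)=\sigma,\qquad \Omega(e_1,\B{e_1})=\Omega(e_2,\B{e_2})=ic,\qquad \Omega(e_3,\B{e_3})=i.
\end{equation}
Here $c\in\R$, $s:=|\sigma|>0$ and $c^2+s^2=1$. If $n=2$, then $e_3$ is absent and any unitary basis will do.
\end{lem}

\begin{proof}
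Write $X=X'+X''$ according to the eigenspace decomposition $\pp^\C=\pp^+\oplus\pp^-$ of $I$. The bracket vanishes on $\pp^\pm$ and identifies $\pp^+\otimes\pp^-$ with $\kk^\C=\mathfrak{gl}(n,\C)$. Under this identification, $[X,Y]=X'\otimes Y''-Y'\otimes X''$.

The kernel of $\Omega|_L$ is $L\cap IL=L^+\oplus L^-$, where $L^\pm=L\cap\pp^\pm$. Let $L^0$ be a complement of it in $L$. Its dimension $k$ is even and positive. The map $X\mapsto X'$ is injective on $L^+\oplus L^0$, and $X\mapsto X''$ is injective on $L^-\oplus L^0$. So in a basis adapted to $L^+\oplus L^-\oplus L^0$, the brackets of those pairs of basis vectors with at least one member in $L^0$ are linearly independent. Corollary \ref{cor_dim} gives
\[
\tbinom k2+k(n-k)\leq n,
\]
which forces $k=2$ and $n\leq3$.

If $n=3$, choose $e_3$ in the kernel, and choose the sign of $I$ so that $Ie_3=ie_3$. In both cases $I$ preserves the span of $e_1,e_2,\B{e_1},\B{e_2}$. Let $I'$ be the part of $I$ commuting with $J$. From $g(IX,IY)=0$ for $X,Y\in L$ we get $\Omega(I'X,Y)=\Omega(X,I'Y)$. An endomorphism of a plane which is self-adjoint for an area form is scalar, so $I'=ic$ on the span of $e_1,e_2$. Finally, $c^2+s^2=|Ie_1|^2=1$.
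\end{proof}

\begin{lem}\label{lem_CH3}
The case $n=3$ of Lemma \ref{lem_CHn} does not occur.
\end{lem}

\begin{proof}
There is no summation in this proof. Changing the phase of $e_2$, assume $\sigma=s$. Let $\varepsilon$ be the $3$-form on $L$ with $\varepsilon(e_1,e_2,e_3)=1$, and put
\[
v_1=T(\B{e_2},\B{e_3}),\qquad v_2=T(\B{e_3},\B{e_1}),\qquad v_3=T(\B{e_1},\B{e_2}),\qquad y_k=y_{v_k}.
\]
From Lemma \ref{lem_gray}(1), \eqref{eqn_CH} and \eqref{eqn_normal} we find
\[
A(v_k,\cdot,\cdot)=\mu_k\,\varepsilon(e_k,\cdot,\cdot),\qquad \mu_1=\mu_2=1-c,\quad \mu_3=3s^2.
\]
As $\mu_k>0$, the $v_k$ form a basis of $L$, and $X\mapsto A(X,\cdot,\cdot)$ is injective. Formula \eqref{eqn_CH} also gives
\[
y_3=is\operatorname{diag}(3c,3c,2),\qquad y_ke_1=y_ke_2=0,\quad y_ke_3=-is\,e_k\quad(k=1,2).
\]
Let $v_k^j$ be the $e_j$-component of $v_k$, and set $\Delta_{kl}=v_k^1v_l^2-v_k^2v_l^1$. On $L$ we have $R=3\,\Omega\otimes\Omega$, so
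\[
R(v_k,v_l,\cdot,\cdot)=\Delta_{kl}\,A(v_3,\cdot,\cdot).
\]
Since $y\cdot\varepsilon=-(\tr y)\varepsilon$, Lemma \ref{lem_deriv}(2) now reads
\[
\Delta_{kl}\,A(v_3,\cdot,\cdot)=A(y_kv_l-y_lv_k,\cdot,\cdot)+\varepsilon(w_{kl},\cdot,\cdot),
\]
where $w_{kl}=\mu_l(\tr y_k-y_k)e_l-\mu_k(\tr y_l-y_l)e_k$. We have $w_{12}=0$ and, for $k=1,2$,
\[
w_{k3}=is\big(3s^2-(1-c)(3c+2)\big)e_k=is\,\mu_ke_k.
\]
Therefore
\begin{equation}\label{eqn_CH3}
y_1v_2-y_2v_1=\Delta_{12}v_3,\qquad y_kv_3-y_3v_k+is\,v_k=\Delta_{k3}v_3\quad(k=1,2).
\end{equation}
The $e_3$-components of these equations are $\Delta_{12}v_3^3=0$ and $-is\,v_k^3=\Delta_{k3}v_3^3$. If $v_3^3=0$, then all three $v_k^3$ vanish, which is impossible for a basis. Hence $\Delta_{12}=0$. The first equation in \eqref{eqn_CH3} becomes $v_2^3e_1=v_1^3e_2$, so $v_1^3=v_2^3=0$. Together with $\Delta_{12}=0$ this makes $v_1,v_2$ linearly dependent, a contradiction.
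\end{proof}

For $n=2$ the space $S$ is a line and Lemma \ref{lem_deriv}(2) is vacuous, so we pass to second derivatives.

\begin{lem}\label{lem_CH2}
The case $n=2$ of Lemma \ref{lem_CHn} does not occur.
\end{lem}

\begin{proof}
We work on the open set where $\sigma\neq0$, and write $\alpha_f=A_{f12}$. Both $\sigma$ and $\alpha_f$ are differentiated as components of tensors. We have $\xi_{e_f}e_1=\alpha_f\B{e_2}$ and $\xi_{e_f}e_2=-\alpha_f\B{e_1}$. Since $D_X\Omega=-\xi_X\cdot\Omega$,
\begin{equation}\label{eqn_dsigma}
\sigma_{,f}=-2ic\,\alpha_f,\qquad ic_{,f}=-\B\sigma\,\alpha_f.
\end{equation}
By \eqref{eqn_CH}, $y_v=3ic\,\B\sigma\operatorname{Id}$ for $v=T(\B{e_1},\B{e_2})$. Lemmas \ref{lem_gray} and \ref{lem_deriv}(1) become
\begin{equation}\label{eqn_alpha}
|\alpha|^2=3s^2,\qquad \alpha_{f,\bar h}=-3ic\,\sigma\,\delta_{fh},\qquad \alpha_{2,1}-\alpha_{1,2}=3\sigma^2,\qquad \B{\alpha_e}\,\alpha_{e,f}=-9ic\,\B\sigma\,\alpha_f.
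\end{equation}
Choose the frame so that $\alpha_2=0$ at a given point. There, $|\alpha_{1,1}|=9|c|s$, $\alpha_{1,2}=0$ and $|\alpha_{2,1}|=3s^2$. By \eqref{eqn_dsigma} and \eqref{eqn_alpha}, $\alpha_{1,\bar11}=(3s^2-6c^2)\alpha_1$. Lemma \ref{lem_gray}(4) gives
\[
R^D_{1\bar11\bar1}=-1-3c^2-3s^2,\qquad R^D_{1\bar12\bar2}=s^2-2c^2-3s^2.
\]
These equal $-4$ and $-2$, so by \eqref{eqn_comm},
\[
\alpha_{1,1\bar1}=\alpha_{1,\bar11}+\big(2R^D_{1\bar11\bar1}+R^D_{1\bar12\bar2}\big)\alpha_1=(3s^2-6c^2-10)\,\alpha_1.
\]
Now differentiate the last identity in \eqref{eqn_alpha} along $\B{e_1}$, with $f=1$. The left-hand side gives
\[
|\alpha_{1,1}|^2+|\alpha_{2,1}|^2+\B{\alpha_1}\,\alpha_{1,1\bar1}=s^2(63c^2+18s^2-30).
\]
By \eqref{eqn_dsigma} and \eqref{eqn_alpha}, the right-hand side gives
\[
-9\big(3s^4-6c^2s^2+3c^2s^2\big)=27s^2(c^2-s^2).
\]
Subtracting, and using $c^2+s^2=1$, we get $s^2(6+9s^2)=0$. This contradicts $s>0$.
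\end{proof}

We now consider $\HH H^m$, $m\geq2$, and $\OO H^2$. Fix a maximal torus of $K$ and a Borel subgroup of $K^\C$ containing it. Complex conjugation exchanges opposite weight spaces.

For $\HH H^m$ we have $n=2m$ and $\pp^\C=E\otimes H$, where $(E,\omega_E)$ and $(H,\omega_H)$ are complex symplectic spaces of dimensions $2m$ and $2$. Moreover $g=\omega_E\otimes\omega_H$, $\kk^\C=S^2E\oplus S^2H$, and
\begin{equation}\label{eqn_HH}
R(f\otimes h,f'\otimes h')=\kappa\,\omega_H(h,h')\,ff'+\kappa'\,\omega_E(f,f')\,hh'
\end{equation}
for non-zero constants $\kappa,\kappa'$. Let $h_+,h_-$ be highest and lowest weight vectors of $H$. For $0\leq k\leq m$, let $E_k\subset E$ be the Borel-stable isotropic subspace of dimension $k$, and put
\[
L_k:=E_k\otimes H+E_k^\perp\otimes h_+.
\]

For $\OO H^2$ we have $n=8$, and $\pp^\C$ is the spin representation of $\mathsf{Spin}(9,\C)$. Let $P$ be the standard parabolic subgroup stabilising a null line in $\C^9$. Under its Levi factor $\mathsf{Spin}(7,\C)\cdot\C^*$, the space $\pp^\C$ splits into two irreducible $8$-dimensional summands $\Sigma_\pm$ with opposite $\C^*$-weights. We let $\Sigma_+$ be the $P$-stable one.

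\begin{lem}\label{lem_orbits}
Let $L$ be a maximal isotropic subspace with $\dim K^\C\cdot L\leq n$. Then $L$ is $K$-conjugate to $L_0$, $L_1$ or $L_m$ in the case of $\HH H^m$, and to $\Sigma_+$ in the case of $\OO H^2$.
\end{lem}

\begin{proof}
Suppose first that $\Orb=K^\C\cdot L$ is closed. Then $K$ is transitive on $\Orb$, and we may assume that $L$ is Borel-stable.

For $\HH H^m$ this means $L=F\otimes h_+\oplus F'\otimes h_-$ with $F'\subset F$ Borel-stable. Maximal isotropy gives $F=F'^\perp$, so $L=L_k$ for some $k$. The Grassmannian of isotropic $k$-planes in $E$ has dimension $d_k=k(4m-3k+1)/2$. The orbit of $L_k$ has dimension $d_k+1$ if $k<m$, and $d_m$ if $k=m$. For $k=0,1,m$ these numbers are
\begin{equation}\label{eqn_dims}
1,\qquad 2m,\qquad m(m+1)/2.
\end{equation}
If $m\geq3$, both $d_2=4m-5$ and $d_{m-1}=(m-1)(m+4)/2$ exceed $2m$. By concavity, this excludes $1<k<m$.

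For $\OO H^2$, the maximal parabolic subgroups of $\mathsf{Spin}(9,\C)$ have codimensions $7,11,12,10$. As $\pp^\C$ is irreducible, the stabiliser of $L$ is $P$, and $L=\Sigma_+$.

Suppose now that $\Orb$ is not closed. Its closure contains a closed orbit $\Orb_*=K^\C\cdot L_*$ of dimension less than $n$. By the first part and \eqref{eqn_dims}, we may take $L_*$ to be $L_0$, or $L_2$ with $m=2$, or $\Sigma_+$. In each case $L_*$ is the $i$-eigenspace of a complex structure $J_*\in\kk$. The $(-2i)$-eigenspace $\mathfrak u\subset\kk^\C$ of $\operatorname{ad}J_*$ maps $L_*$ to $\B{L_*}$, annihilates $\B{L_*}$, and has the same dimension as $\Orb_*$.

The maximal isotropic subspaces transverse to $\B{L_*}$ are graphs over $L_*$. They form a neighbourhood of $L_*$ isomorphic to $\Lambda^2L_*^*$, which $\Orb$ must meet. In this chart $\exp\mathfrak u$ acts by translations along $\mathfrak u\subset\Lambda^2L_*^*$. The centraliser $C$ of $J_*$ in $K^\C$ acts linearly, and its action includes all non-zero scalars. Let $N$ be a $C$-invariant complement of $\mathfrak u$. Since $\Orb\neq\Orb_*$, the orbit $\Orb$ contains a non-zero $\nu\in N$, and so
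\[
\dim\Orb\geq\dim\Orb_*+\dim C\cdot\nu.
\]

For $L_0$, the module $N$ is the primitive part of $\Lambda^2E$. The only closed orbit in its projectivisation is the Grassmannian of isotropic $2$-planes, so $\dim\Orb\geq1+(4m-4)>2m$. For $L_2$ with $m=2$ we have $N\cong S^2H$, and for $\Sigma_+$ we have $N\cong\mathfrak{so}(7,\C)$. Neither contains an invariant line, so $\dim C\cdot\nu\geq2$. This gives $\dim\Orb\geq3+2>4$ and $\dim\Orb\geq7+2>8$ respectively. Each case contradicts $\dim\Orb\leq n$.
\end{proof}

\begin{lem}\label{lem_L1}
Let $J$ be almost K\"ahler on an open subset of $\HH H^m$, $m\geq2$. Then $L$ is nowhere $K$-conjugate to $L_1$.
\end{lem}

\begin{proof}
Suppose $L=L_1$ at a point. Write $E=\C f_+\oplus E'\oplus\C f_-$, where $f_\pm$ are highest and lowest weight vectors and $E'\neq0$ is the sum of the other weight spaces. Then
\[
L=\C r\oplus L',\qquad r:=f_+\otimes h_+,\qquad L':=\C f_+\otimes h_-\oplus E'\otimes h_+,
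\]
and $\B L=f_-\otimes H\oplus E'\otimes h_-$. By \eqref{eqn_HH},
\[
R(\Lambda^2L')=\C h_+^2\oplus f_+E',\qquad R(\Lambda^2L)=R(\Lambda^2L')\oplus\C f_+^2.
\]
Corollary \ref{cor_dim} shows that $S=L$, and that $T(\Lambda^2L')$ is a hyperplane in $\B L$. Also, $R(\Lambda^2L)$ is spanned by positive root vectors and is therefore $Q$-isotropic. So the $4$-tensor $R$ vanishes on $L$.

The space $R(\Lambda^2\B L)$ is spanned by $h_-^2$, $f_-^2$ and the $f_-f$ with $f\in E'$. All of these map $L'$ into $\B L$. Up to non-zero factors, they send $r$ to $f_+\otimes h_-$, $f_-\otimes h_+$ and $f\otimes h_+$ respectively. Hence every $y_v$ vanishes on $L'$, and the linear map $w\colon L\to L'$, $w(v)=y_vr$, is onto. In particular,
\[
\dim w(L')\geq2m-2\geq2.
\]
On the other hand, Lemma \ref{lem_deriv}(2) with $u=r$ and $v,Y,Z\in L'$ gives
\[
0=A(w(v),Y,Z)=g(w(v),T(Y,Z)).
\]
Thus $w(L')$ annihilates a hyperplane of $\B L$ and has dimension at most one, a contradiction.
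\end{proof}

\begin{proof}[Proof of Theorems \ref{thm_body} and \ref{thm_main}]
For Theorem \ref{thm_body} it is enough, by Lemma \ref{lem_G2}, to check \eqref{eqn_G2} at every point. For $\R H^{2n}$, which includes $\HH H^1$, it holds because $L$ is isotropic. For $\C H^n$, Lemmas \ref{lem_CHn}--\ref{lem_CH2} give $\Omega|_L=0$, and it follows from \eqref{eqn_CH}.

For $\HH H^m$, $m\geq2$, Corollary \ref{cor_dim} and Lemmas \ref{lem_orbits} and \ref{lem_L1} leave only $L_0=E\otimes h_+$ and $L_m=E_m\otimes H$. By \eqref{eqn_HH}, $R(\Lambda^2L)$ is $\C h_+^2$ or $S^2E_m$ respectively, and annihilates $L$. For $\OO H^2$ only $\Sigma_+$ remains. Here $R(\Lambda^2L)$ is the $Q$-annihilator of the Lie algebra of $P$, that is, its nilradical. This raises the $\C^*$-weight and so annihilates $\Sigma_+$. Theorem \ref{thm_body} follows.

To complete Theorem \ref{thm_main}, recall that in compact type the curvature operator is non-negative. Then $R_{ab\bar a\bar b}\leq0$, and Lemma \ref{lem_gray}(1) gives $A=0$.
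\end{proof}

\section{Symmetric spaces of higher rank}

It remains to prove Theorem \ref{thm_B}. Let $M$ be the product of a Euclidean space and a symmetric space of non-compact type. We identify $M$ with its Iwasawa group, whose Lie algebra is $\sg=\mathfrak a\oplus\mathfrak n$, the Euclidean factor being included in $\mathfrak a$. Let $\theta$ be the Cartan involution, and $B$ the invariant form on $\ggo$ extending $g$. The metric on $\sg$ is the orthogonal sum of $B$ on $\mathfrak a$ and $-\frac12B(\cdot,\theta\cdot)$ on $\mathfrak n$.

Let $\beta$ be the highest restricted root of a simple factor. Its coroot defines a grading $\ggo=\ggo_{-2}\oplus\dots\oplus\ggo_2$, in which $\ggo_2$ is the root space of $\beta$. We obtain an orthogonal decomposition
\[
\sg=\sg_0\oplus\sg',\qquad \sg_0=\ker\beta\oplus(\mathfrak n\cap\ggo_0),\qquad \sg'=\R\beta^\sharp\oplus\ggo_1\oplus\ggo_2.
\]
Here $\sg'$ is an ideal, and $\sg_0$ is the Iwasawa algebra of a totally geodesic symmetric subspace $M_0$ whose rank is one less than that of $M$. The quotient homomorphism is a Riemannian submersion $\pi\colon M\to M_0$.

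\begin{lem}\label{lem_exist}
Suppose $\beta$ has multiplicity one. Then $\dim M-\dim M_0$ is even. If $M_0$ carries an almost K\"ahler structure, then so does $M$. If in addition $M$ is irreducible of rank at least two, then it carries a strictly almost K\"ahler structure.
\end{lem}

\begin{proof}
Let $Z\in\ggo_2$ be a unit vector and $\lambda$ the dual left-invariant $1$-form. Consider the closed form $\tau=-|\beta|^{-1}d\lambda$. The subspace $\sg_0$ lies in its kernel, $\tau(\beta^\sharp/|\beta|,Z)=1$, and $\ggo_1$ is $\tau$-orthogonal to $\beta^\sharp$ and $Z$. For $X,Y\in\ggo_1$, the invariance of $B$ gives
\[
\tau(X,Y)=|\beta|^{-1}g(jX,Y),\qquad jX:=[Z,\theta X].
\]
Since $[Z,X]=0$ and $[Z,\theta Z]=-2\beta^\sharp$, we have $j^2X=[[Z,\theta Z],X]=-|\beta|^2X$. Thus $\tau$ is the fundamental form of an orthogonal complex structure on $\sg'$, and $\dim\sg'$ is even.

If $\omega_0$ is an almost K\"ahler form on $M_0$, then both $\tau\pm\pi^*\omega_0$ are almost K\"ahler forms on $M$. If both are parallel, then so is $\tau$, and hence so is its kernel. This is impossible when $M$ is irreducible and $\dim M_0>0$.
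\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_B}]
For (1), rank one is covered by Theorem \ref{thm_main}, so assume the rank is at least two. In all three families $\beta$ then has multiplicity one. By Lemma \ref{lem_exist}, it suffices to find an almost K\"ahler structure on $M_0$.

If $M$ is Hermitian, then so is $M_0$. If $M$ is an even-dimensional product of a Euclidean space and split spaces, then so is $M_0$. By induction on the rank, starting from Euclidean spaces, Lemma \ref{lem_exist} shows that all such products are almost K\"ahler. This settles the split case. The quaternion-K\"ahler spaces not yet covered have $\ggo$ equal to $\mathfrak{so}(4,q)$, $\mathfrak e_{6(2)}$, $\mathfrak e_{7(-5)}$ or $\mathfrak e_{8(-24)}$. For these, $M_0$ is the Hermitian symmetric space of $\mathfrak{sl}(2,\R)\oplus\mathfrak{so}(2,q-2)$, $\mathfrak{su}(3,3)$, $\mathfrak{so}^*(12)$ or $\mathfrak e_{7(-25)}$ respectively.

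For (2), we have $\pp^\C=\C^p\otimes\C^q$ with $q$ even, and $n=pq/2$. Suppose an almost K\"ahler structure exists. By Borel's fixed point theorem, the closure of $K^\C\cdot L$ contains a subspace $L_*$ stable under a maximal torus of $\mathsf{SO}(p,\C)$. As $p$ is odd, the zero weight space of this torus is $e_0\otimes\C^q$ for a unit vector $e_0$. Since $L_*$ is maximal isotropic, it contains $e_0\otimes V$ for an isotropic subspace $V$ of dimension $q/2$. Then $R(\Lambda^2L_*)$ contains $\Lambda^2V\subset\mathfrak{so}(q,\C)$. By \eqref{eqn_orbit} and Corollary \ref{cor_dim},
\[
\frac{q(q-2)}8\leq\dim K^\C\cdot L_*\leq\dim K^\C\cdot L\leq\frac{pq}2,
\]
that is, $q\leq4p+2$.
\end{proof}

\end{document}
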